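\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\KTp}{KTp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title{A finite expansion of K-theoretic Thom polynomials\\ into stable Grothendieck polynomials}
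\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the expansion of the K-theoretic Thom polynomial of a contact singularity into stable Grothendieck polynomials. For the singularity $\cA_2$, Rim\'anyi and Szenes showed that this expansion is finite, has alternating signs, and comes from one series that does not depend on the relative dimension. We prove all three properties for every contact singularity, with an explicit bound on the partitions that occur. As in Li's treatment of products of Stanley symmetric functions, we build the expansion one step at a time along the shift $v\mapsto 1\times v$. We also show that the expansion is complete as soon as one step adds no term.
\end{abstract}

\section{Introduction}

The Thom polynomial of a singularity is a universal formula for the cohomology class of the locus where a map has that singularity. For contact singularities of maps $\C^a\to\C^b$, three general facts are known about its expansion into Schur functions. It depends only on $l=b-a$ \cite{Da}. For $l\ge0$, the expansions for different $l$ fit into one \emph{Thom series} \cite{FR1,FR2} (see \cite{FM} for negative $l$). Its coefficients are nonnegative \cite{PW}. In \cite{RS}, Rim\'anyi and Szenes began the study of Thom polynomials in K-theory, where Schur functions are replaced by the stable Grothendieck polynomials $G_\lambda$. These are not homogeneous, so it is no longer clear that the expansion is finite. Rim\'anyi and Szenes describe finiteness and stabilization in $l$ as expected properties, and suggest alternating signs as the counterpart of positivity. They prove the three statements for $\cA_2=\C[x]/(x^3)$ by a residue calculation. To our knowledge, the only other singularities for which they have been proved are the corank loci $\Sigma^r$, where the expansion has a single term \cite{B2}. In this paper we prove them in general.

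We work over $\C$. Fix $N\ge1$ and let $J_a=(x_1,\dots,x_a)/(x_1,\dots,x_a)^{N+1}$, a commutative algebra without unit. With $A=\C^a$ and $B=\C^b$, the space of $N$-jets of maps $(A,0)\to(B,0)$ is $J_a\otimes B$. The components of a jet $f=(f_1,\dots,f_b)$ generate an ideal $(f)\subset J_a$, and $\n_f=J_a/(f)$ is the maximal ideal of the local algebra of $f$.

Let $e\ge1$, and let $\cF$ be an irreducible variety parametrizing commutative associative algebra structures $\n$ on $\C^e$ with $\n^{N+1}=0$. The \textbf{contact singularity} $\eta^{a\to b}$ of $\cF$ is the closure of
$$\{f\in J_a\otimes B\mid \n_f\text{ is isomorphic to a member of }\cF\}.$$
We call $(a,b)$ \textbf{admissible} if this set is nonempty. Then $(a+1,b+1)$ and $(a,b+1)$ are also admissible, and $e\ge\dim \n_f/\n_f^2\ge a-b$. The singularities considered in \cite{RS} are those where $\cF$ is a point and $a\le b$. By \cite{Ma}, the orbits of the contact group are classified by the algebras $\n_f$. Hence every irreducible proper closed subvariety invariant under that group has the form $\eta^{a\to b}$, with $\cF$ a suitable open subset of it. This includes the Thom--Boardman classes.

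The \textbf{K-theoretic Thom polynomial} is
$$\KTp^{a\to b}=\sum_i(-1)^i[R^i\rho_*\cO_\Sigma]\in K_{\GL_a\times\GL_b}(J_a\otimes B),$$
where $\rho:\Sigma\to\eta^{a\to b}$ is any equivariant resolution of singularities. This class does not depend on $\rho$, and it is the one computed for $\cA_2$ in \cite{RS}. It equals the class of the structure sheaf when $\eta^{a\to b}$ has rational singularities; otherwise we make no claim about the structure sheaf. We regard $\KTp^{a\to b}$ as a Laurent polynomial in the K-theoretic Chern roots $\alpha_1,\dots,\alpha_a$ of $A$ and $\beta_1,\dots,\beta_b$ of $B$.

Our expansion resembles one of Li \cite{Li}. To expand a product of two Stanley symmetric functions, Li expands the Schubert products $\mathfrak S_{1^m\times w}\cdot\mathfrak S_{1^m\times u}$ for $m=0,1,2,\dots$. Each step keeps the old terms, shifted by $v\mapsto1\times v$, and adds terms with $v(1)\ne1$. A positivity argument then shows that new terms stop appearing. To bring Thom polynomials into this form, set
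$$P^{a\to b}(z_1,\dots,z_b)=\KTp^{a\to b}\big|_{\alpha_1=\dots=\alpha_a=1},\qquad z_j=1-\beta_j^{-1}.$$
We expand $P^{a\to b}$ into Grothendieck polynomials $\GG_v(z)$, and increase $a$ and $b$ together.

For example, for $\cA_2$ and $l=0$ the formulas of \cite{RS} give
\begin{align*}
P^{1\to1}&=\GG_{312},\\
P^{2\to2}&=\GG_{1\times312}+\underline{2\GG_{231}-2\GG_{2413}},\\
P^{3\to3}&=\GG_{1^2\times312}+2\GG_{1\times231}-2\GG_{1\times2413}\ \underline{-\,\GG_{2341}+\GG_{23514}}.
\end{align*}
The new terms are underlined, and no further ones appear. Each $\GG_v$ here equals $G_{\lambda'}(z_1,\dots,z_b)$ for a partition $\lambda$, where $\lambda'$ is the conjugate of $\lambda$. The shift $v\mapsto1\times v$ keeps $\lambda$ and raises $b$ by one, and $v(1)\ne1$ means $\lambda_1=b$. Writing $G_\lambda$ for $G_\lambda(A^\vee-B^\vee)$, the resulting expansion, and the one for $l=1$, are
\begin{equation}\label{A2}
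\begin{aligned}
\KTp^{a\to a}&=(G_{1,1}+2G_2)-(2G_{2,1}+G_3)+G_{3,1},\\
\KTp^{a\to a+1}&=(G_{2,2}+2G_{3,1}+4G_4)-(2G_{3,2}+5G_{4,1}+4G_5)\\
&\qquad+(G_{4,2}+4G_{5,1}+G_6)-G_{6,1}.
\end{aligned}
\end{equation}

Our main result says that every contact singularity behaves in this way. Put
$$\tau=\max_{\n\in\cF}\ \sum_{k\ge1}\dim\n^k\ \le\ \binom{e+1}{2}.$$

\begin{theorem}\label{main}
Fix $\cF$ and an integer $l$ for which some pair $(a,a+l)$ is admissible. The codimension $\delta$ of $\eta^{a\to b}$ is the same for all admissible $(a,b)$ with $b-a=l$. There are unique integers $c_\lambda$, indexed by partitions with at most $e$ rows, such that the following hold for all these pairs.
\begin{enumerate}
\item We have $P^{a\to b}=\sum_{\lambda_1\le b}c_\lambda\,G_{\lambda'}(z_1,\dots,z_b)$.
\item The signs alternate: $(-1)^{|\lambda|-\delta}c_\lambda\ge0$.
\item We have $c_\lambda=0$ unless $\delta\le|\lambda|\le\tau(e+l)$, and there is a finite expansion
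\begin{equation}\label{expansion}
\KTp^{a\to b}=\sum_\lambda c_\lambda\,G_\lambda(A^\vee-B^\vee).
\end{equation}
\end{enumerate}
\end{theorem}

The terms with $|\lambda|=\delta$ give the cohomological Thom polynomial, so part 2 extends the positivity theorem of Pragacz and Weber for contact singularities. The upper bound in part 3 is attained for $\Sigma^r$, and the coefficient $\tau$ of $l$ is optimal for all Morin singularities (Proposition \ref{sharp}).

Li calls an expansion strongly stable if a step without new terms is never followed by a step with new terms. Thom polynomials have this property too.

\begin{theorem}\label{full}
Keep the notation of Theorem \ref{main}.
\begin{enumerate}
\item For each $i$, the set $\{\lambda_i\mid c_\lambda\ne0\}$ is an interval of integers.
\item Let $(a,b)$ be admissible with $b-a=l$. For $m\ge1$, let $V_m=\{\lambda\mid c_\lambda\neq0,\ \lambda_1=b+m\}$ be the set of new terms of $P^{a+m\to b+m}$. If $V_m$ is empty, then $V_j$ is empty for every $j>m$.
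\end{enumerate}
\end{theorem}

Section 2 contains the proof of Theorem \ref{main}. We use the variety of ideals from \cite{Da,FR2} and, as in \cite{PW}, we read off the coefficients with the source trivial. Brion's vanishing argument \cite{Br} then identifies $|c_\lambda|$ with the dimension of a space of logarithmic forms, which gives the signs. The main new step is finiteness. In \cite{Li} the number of steps is bounded by the degree of the product, and no such degree is available here. We show instead that the coordinates added by the shift bring no new nonlinear equations. As a result, for large $|\lambda|$ the variety carrying the forms is covered by affine lines, and the forms vanish.

In Section 3 we prove Theorem \ref{full} and discuss the sharpness of the bound. In Section 4 we let $l$ vary, and obtain a K-theoretic Thom series with alternating signs for every contact singularity.

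\section{Proof of Theorem \ref{main}}

We begin with the facts about $G_\lambda$ that we need; see \cite{B1,B2} and, for (G4), \cite{Le}. If $U$ is a vector bundle or a representation with K-theoretic Chern roots $u_i$, then $G_\lambda(U)=G_\lambda(1-u_1^{-1},1-u_2^{-1},\dots)$. We write $\lambda\subset e\times b$ if $\lambda$ has at most $e$ rows and at most $b$ columns.
\begin{enumerate}
\item[(G1)] The symmetric polynomial $G_\lambda(z_1,\dots,z_b)=G_\lambda(z_1,\dots,z_b,0)$ is zero if $\lambda$ has more than $b$ rows. Otherwise its lowest term is the Schur polynomial $s_\lambda$, and its degree in each variable is at most $\lambda_1$. Hence the $G_{\lambda'}$ with $\lambda\subset e\times b$ form a $\Z$-basis of the symmetric polynomials in $z_1,\dots,z_b$ of degree at most $e$ in each variable.
\item[(G2)] The double polynomial $G_\lambda(U_1-U_2)$ is an integer combination of the products $G_\mu(U_1)G_{\nu'}(U_2^\vee)$ with $\mu,\nu\subset\lambda$. It is unchanged when the same summand is added to $U_1$ and $U_2$. It equals $G_{\lambda'}(U_2^\vee)$ when $U_1$ is trivial.
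\item[(G3)] Let $S$ be the tautological subbundle on the Grassmannian of $b$-planes in $\C^{e+b}$. For $\lambda\subset e\times b$, the class $G_{\lambda'}(S^\vee)$ is that of the structure sheaf of the Schubert variety $Y^\lambda$, of codimension $|\lambda|$.
\item[(G4)] We have $(1-G_1)G_\mu=\sum(-1)^{|\lambda|-|\mu|}G_\lambda$. The sum is over all $\lambda\supset\mu$ such that $\lambda/\mu$ is a \textbf{rook strip}, that is, has at most one box in each row and in each column.
\end{enumerate}
We write $\Lambda(U)=\sum_i(-1)^i[\bigwedge^iU]$.

Let $(a,b)$ be admissible. Let $H_a^\circ$ be the set of ideals $I\subset J_a$ such that $J_a/I$ is isomorphic to a member of $\cF$. Let $H_a$ be its closure in the Grassmannian of subspaces of codimension $e$; all points of $H_a$ are ideals. A homomorphism $J_a\to\n$ is the same as an $a$-tuple of elements of $\n$. So $H_a^\circ$ is the image of an open subset of $\cF\times(\C^e)^a$, and it is constructible and irreducible.

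Let $X\to H_a$ be a projective $\GL_a$-equivariant resolution. By functorial resolution \cite{Ko}, there is one that is equivariant for the whole group $\Aut(J_a)$. Write $I_x$ for the ideal given by $x\in X$, and $\cN$ for the rank $e$ bundle with fibers $J_a/I_x$. Let $X^\circ\subset X$ be the preimage of the largest open subset of $H_a$ which lies in $H_a^\circ$ and over which the resolution is an isomorphism.

\begin{lemma}\label{formula}
The codimension of $\eta^{a\to b}$ is $eb-\dim X$, and
$$\KTp^{a\to b}=\chi\big(X,\Lambda(\cN^\vee\otimes B^\vee)\big).$$
\end{lemma}

\begin{proof}
Let $\Sigma=\{(x,f)\mid f_1,\dots,f_b\in I_x\}$. This is a subbundle of $X\times(J_a\otimes B)$ with quotient $\cN\otimes B$. The condition $(f)=I_x$ is open on $\Sigma$, and it holds somewhere because $(a,b)$ is admissible. Hence the pairs with $x\in X^\circ$ and $(f)=I_x$ form a dense open subset. The projection to $J_a\otimes B$ maps this subset injectively into $\eta^{a\to b}$. The image of $\Sigma$ is closed and contains every $f$ with $(f)\in H_a^\circ$. So $\Sigma\to\eta^{a\to b}$ is a resolution. This gives the codimension, and the Koszul resolution of $\cO_\Sigma$ gives the formula.
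\end{proof}

In particular, forgetting the action of $\GL_a$,
\begin{equation}\label{P}
P^{a\to b}(z)=\chi\Big(X,\ \prod_{j=1}^b\ \sum_{i=0}^e(z_j-1)^i\,[{\textstyle\bigwedge^i}\cN^\vee]\Big).
\end{equation}
This polynomial is symmetric and has degree at most $e$ in each variable.

\begin{lemma}\label{shift}
We have $\dim H_{a+1}=\dim H_a+e$, and
$$\KTp^{a+1\to b+1}(\alpha,t;\beta,t)=\KTp^{a\to b}(\alpha;\beta).$$
\end{lemma}

\begin{proof}
Let $X\to H_{a+1}$ be an $\Aut(J_{a+1})$-equivariant resolution. The elements of $J_{a+1}$ give sections that generate $\cN$. By Bertini's theorem, the zero scheme of a general element is empty or smooth of pure codimension $e$, and each of its components meets $X^\circ$. These properties are preserved by $\Aut(J_{a+1})$. The orbit of $x_{a+1}$ consists of all elements with nonzero linear part, so it is dense. Hence the zero scheme $X'$ of $x_{a+1}$ has these properties.

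Ideals containing $x_{a+1}$ correspond to ideals of $J_a$ with the same quotient. So the image of $X'$ contains $H_a^\circ$, while the dense open subset $X'\cap X^\circ$ embeds in $H_a^\circ$. It follows that $X'$ is irreducible and that $X'\to H_a$ is a $\GL_a$-equivariant resolution. This proves the first claim.

Let $T$ be a line with character $t$, and take $A\oplus T$ and $B\oplus T$ as source and target. Then $x_{a+1}$ is an invariant section of $\cN\otimes T$, so $[\cO_{X'}]=\Lambda(\cN^\vee\otimes T^\vee)$. Therefore
$$\chi\big(X,\Lambda(\cN^\vee\otimes(B\oplus T)^\vee)\big)=\chi\big(X',\Lambda(\cN^\vee\otimes B^\vee)\big).$$
The group $\GL(T)$ acts trivially on $J_a$, hence on $X'$ and on $\cN|_{X'}$. Now apply Lemma \ref{formula} to both sides.
\end{proof}

By these two lemmas, $\delta$ depends only on $l$, and $P^{a+1\to b+1}(z,0)=P^{a\to b}(z)$. By (G1), the coefficient of $G_{\lambda'}$ in $P^{a\to b}$ is therefore the same for all admissible $(a,b)$ with $b-a=l$ and $b\ge\lambda_1$. We call it $c_\lambda$.

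Next we interpret $c_\lambda$ geometrically. Fix an admissible pair $(a,b)$, a resolution $X\to H_a$, and $\lambda\subset e\times b$. Put $n=e+b$, and let $Y$ be the Grassmannian of $b$-planes in $\C^n$. Let $C$ be the Schubert cell of dimension $|\lambda|$ opposite to $Y^\lambda$. Let $\tY$ be a Bott--Samelson resolution of the closure of $C$, and let $\partial=\tY\setminus C$. We use the following facts from \cite[Corollary 2 and the proof of Lemma 4]{Br}.
\begin{enumerate}
\item[(B1)] The divisor $\partial$ has simple normal crossings, and it is the support of an effective ample divisor $\Theta$ on $\tY$.
\item[(B2)] For $\zeta\in K(Y)$, the coefficient of $[\cO_{Y^\lambda}]$ in $\zeta$ is $\chi(\tY,\zeta\otimes\cO(-\partial))$.
\end{enumerate}

A linear map $h:\C^n\to J_a$ gives a section $S\to\C^n\to J_a\to\cN$ of the rank $eb$ bundle $S^\vee\otimes\cN$ on $X\times\tY$. These sections generate the bundle. For general $h$, consider the zero scheme and its boundary:
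$$W=\{(x,y)\mid h(S_y)\subset I_x\},\qquad D=W\cap(X\times\partial).$$
Apply Bertini's theorem to $X\times\tY$ and to the strata of $X\times\partial$. It shows that $W$ is empty or smooth of pure dimension
$$\dim X+|\lambda|-eb=|\lambda|-\delta,$$
and that $D$ is a reduced divisor with simple normal crossings. Let $W^\circ\subset W$ be the open subset where
\begin{equation}\label{open}
x\in X^\circ,\qquad y\in C,\qquad \C^n\to J_a/I_x\text{ is onto},\qquad h(S_y)\text{ generates the ideal }I_x.
\end{equation}

\begin{lemma}\label{dense}
For general $h$, the set $W^\circ$ is dense in $W$, and the projection $W^\circ\to C$ is injective.
\end{lemma}

\begin{proof}
The triples $(x,y,h)$ with $h(S_y)\subset I_x$ form a vector bundle $\cW$ over $X\times\tY$. So $\cW$ is irreducible, of dimension $\dim\Hom(\C^n,J_a)+|\lambda|-\delta$. The open subset $\cW^\circ$ given by (\ref{open}) is nonempty. Indeed, by the proof of Lemma \ref{formula} there is $x\in X^\circ$ such that $I_x$ has $b$ generators. Take any $y\in C$, and let $h$ send a basis of $S_y$ to these generators and a basis of a complement to lifts of a basis of $J_a/I_x$. Thus $\cW\setminus\cW^\circ$ has smaller dimension than $\cW$, and its fiber over a general $h$ is empty or has dimension less than $|\lambda|-\delta$. This proves density. The last condition in (\ref{open}) shows that $y$ determines $I_x$, and $I_x$ determines $x\in X^\circ$.
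\end{proof}

Let $L$ be a divisor on $W$ in the class of $\det S^\vee$, the pullback of the Pl\"ucker line bundle. The case $k=1$ of the next lemma will be used in Section 3.

\begin{lemma}\label{forms}
For $k\in\{0,1\}$, the coefficient of $[\cO_{Y^\lambda}]$ in $(1-G_1(S^\vee))^k\sum_{\mu\subset e\times b}c_\mu G_{\mu'}(S^\vee)$ is
$$(-1)^{|\lambda|-\delta}\dim H^0(W,K_W+D+kL).$$
In particular, $c_\lambda=(-1)^{|\lambda|-\delta}\dim H^0(W,K_W+D)$.
\end{lemma}

\begin{proof}
We have $[\cO_W]=\Lambda(\cN^\vee\otimes S)$. By (\ref{P}), its pushforward to $\tY$ is $P^{a\to b}$ evaluated at $B=S^\vee$, which is $\sum_\mu c_\mu G_{\mu'}(S^\vee)$. Also $1-G_1(S^\vee)=[\det S]$. By (B2) and Serre duality, the coefficient is
$$\chi(W,\cO(-D-kL))=(-1)^{|\lambda|-\delta}\chi(W,K_W+D+kL).$$
By Lemma \ref{dense}, every component of $W$ maps generically finitely to its image in $\tY$. So for small rational $\varepsilon>0$, the $\Q$-divisor $kL+\varepsilon\Theta|_W$ is nef and big on every component. Its fractional part is supported on $D$, and its round-up is $kL+D$. By the Kawamata--Viehweg theorem \cite[Section 9.1.C]{La}, $K_W+D+kL$ has no higher cohomology.
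\end{proof}

The following lemma is the source of finiteness. Its bound depends on $a$ and $b$ only through $l$.

\begin{lemma}\label{lines}
Suppose $|\lambda|>\tau(e+l)$. Then, for general $h$, every point of $W^\circ$ lies in the image of a nonconstant morphism $\Aff^1\to W\setminus D$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_n\in J_a$ be the images of the standard basis. We have $n-a=e+l\ge0$. Since $h$ is general, the linear parts of $h_1,\dots,h_a$ are independent, so $x_i\mapsto h_i$ defines an automorphism of $J_a$. Hence there are polynomials $p_k$ without constant term such that
$$h_k=p_k(h_1,\dots,h_a),\qquad a<k\le n.$$

We may take $C$ to be the set of kernels of the $e\times n$ matrices of rank $e$ in reduced row echelon form with a prescribed set of pivot columns. These matrices form an affine subspace $\Aff_\lambda$ of dimension $|\lambda|$ in the space of all matrices, and $\psi\mapsto\ker\psi$ is an isomorphism $\Aff_\lambda\to C$.

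Let $(x,y)\in W^\circ$, put $\n=J_a/I_x$, and let $\psi^0\in\Aff_\lambda$ be the matrix of $y$. The map $\C^n\to\n$ is onto and has kernel $S_y$. So we can identify the vector space $\n$ with $\C^e$ in such a way that this map becomes $\psi^0$. The columns $\psi_1,\dots,\psi_n$ of any $\psi\in\Aff_\lambda$ are now elements of the fixed algebra $\n$. Consider the equations
\begin{equation}\label{system}
\psi_k=p_k(\psi_1,\dots,\psi_a),\qquad a<k\le n.
\end{equation}
They hold for $\psi^0$.

We claim that they hold on a line through $\psi^0$. Choose linear coordinates on $\n$ adapted to the filtration by powers. Thus there are $\dim\n^j/\n^{j+1}$ coordinates of level $j$, and these vanish on $\n^{j+1}$. Monomials of degree greater than $j$ in $p_k$ take values in $\n^{j+1}$. So a coordinate of level $j$ turns each equation of (\ref{system}) into a scalar equation of degree at most $j$ in the entries of $\psi$. Substitute $\psi=\psi^0+t\varphi$, with $\varphi$ in the direction space of $\Aff_\lambda$. The scalar equation holds for all $t$ if and only if the coefficients of $t,\dots,t^j$ vanish, and these are homogeneous forms of positive degree in $\varphi$. The total number of forms is
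$$(n-a)\sum_jj\dim\n^j/\n^{j+1}=(e+l)\sum_j\dim\n^j\le\tau(e+l)<|\lambda|.$$
There are fewer forms than variables, so they have a common zero $\varphi\ne0$. This proves the claim.

Put $\psi(t)=\psi^0+t\varphi$. Since $\n^{N+1}=0$, there is a homomorphism $\theta_t:J_a\to\n$ with $\theta_t(h_i)=\psi_i(t)$ for $i\le a$. By (\ref{system}), we have $\theta_t\circ h=\psi(t)$. Every matrix in $\Aff_\lambda$ has rank $e$, so $\theta_t$ is onto. Thus $t\mapsto\ker\theta_t$ is a morphism $\Aff^1\to H_a$, with value $I_x$ at $0$. The map $X\to H_a$ is proper and is an isomorphism over a neighborhood of $I_x$. So this morphism lifts to a morphism $t\mapsto x(t)\in X$ with $x(0)=x$. Finally, $h(\ker\psi(t))\subset\ker\theta_t$. Hence $t\mapsto(x(t),\ker\psi(t))$ is a nonconstant curve in $W\cap(X\times C)=W\setminus D$ through $(x,y)$.
\end{proof}

We also need a standard fact on logarithmic forms, whose proof we include.

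\begin{lemma}\label{noforms}
Let $W$ be a smooth irreducible projective variety and $D$ a divisor with simple normal crossings. Suppose that a dense open subset of $W$ is covered by images of nonconstant morphisms $\Aff^1\to W\setminus D$. Then $H^0(W,K_W+D)=0$.
\end{lemma}

\begin{proof}
The nonconstant morphisms $\PP^1\to W$ that send $\Aff^1$ into $W\setminus D$ are parametrized by countably many varieties. Since $\C$ is uncountable, one of these families dominates $W$. So there are a smooth variety $T$ and a dominant morphism $g:T\times\PP^1\to W$, nonconstant on each copy of $\PP^1$, with $g^{-1}(D)\subset T\times\{\infty\}$.

Let $d=\dim W$, and regard $\omega\in H^0(W,K_W+D)$ as a $d$-form with logarithmic poles along $D$. Then $g^*\omega$ has at most logarithmic poles along $T\times\{\infty\}$. Its component in $\Omega_T^{d-1}\boxtimes\Omega^1_{\PP^1}(\infty)$ is zero, because $\Omega^1_{\PP^1}(\infty)$ has degree $-1$. So the contraction of $g^*\omega$ with $\partial/\partial t$ vanishes, where $t$ is the coordinate on $\Aff^1$. At a general point, $dg$ is onto and $dg(\partial/\partial t)\ne0$. A form of top degree whose contraction with a nonzero vector vanishes is zero. Hence $\omega=0$.
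\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The claim about $\delta$, part 1 and uniqueness were proved after Lemma \ref{shift}. Given $\lambda$, choose an admissible pair with $b-a=l$ and $b\ge\lambda_1$. Part 2 follows from Lemma \ref{forms}. If $|\lambda|<\delta$, then $W$ is empty and $c_\lambda=0$. If $|\lambda|>\tau(e+l)$, then Lemmas \ref{dense} and \ref{lines} allow us to apply Lemma \ref{noforms} to every component of $W$, and again $c_\lambda=0$.

It remains to restore the variables $\alpha_i$. Fix any admissible $(a,b)$ with $b-a=l$. Let $\Delta_m(A,B)$ be the difference of the two sides of (\ref{expansion}) for the pair $(a+m,b+m)$. By Lemma \ref{shift} and (G2),
$$\Delta_m(A\oplus U,B\oplus U)=\Delta_0(A,B)$$
whenever $A$, $B$, $U$ have ranks $a$, $b$, $m$. By part 1, (G1) and (G2), $\Delta_m$ vanishes when its first argument is trivial.

Now let $A$ and $B$ be the tautological subbundles on $\mathrm{Gr}(a,\C^{a+m})\times\mathrm{Gr}(b,\C^{b+m})$, and let $U=\C^{a+m}/A$. The value of $\Delta_m$ on two bundles depends only on their classes in K-theory, and $A\oplus U$ has the class of a trivial bundle. Hence $\Delta_0(A,B)=0$ in the K-theory of this product, for every $m$. If $\Delta_0$ were a nonzero Laurent polynomial, the lowest term of its Chern character would be a nonzero polynomial in the Chern classes of $A$ and $B$. For large $m$, such a polynomial is nonzero in the rational cohomology of the product. Therefore $\Delta_0=0$.
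\end{proof}

\section{The steps at which new terms appear}

In this section we fix $\cF$ and $l$, and call $\{\lambda\mid c_\lambda\ne0\}$ the \textbf{support}. We prove Theorem \ref{full} by showing that the support is connected under moves that change each row by at most one box.

\subsection{Moves inside the support}

The first move lowers the degree.

\begin{lemma}\label{down}
If $c_\lambda\ne0$ and $|\lambda|>\delta$, then $c_\mu\ne0$ for some $\mu\subsetneq\lambda$ such that $\lambda/\mu$ is a rook strip.
\end{lemma}

\begin{proof}
Take $W$, $D$ and $L$ as in Section 2. By Lemma \ref{forms}, (G4) and the sign rule,
$$\dim H^0(W,K_W+D+L)=\sum_{\lambda/\mu\text{ a rook strip}}|c_\mu|,\qquad \dim H^0(W,K_W+D)=|c_\lambda|.$$
Suppose that the lemma fails, so these dimensions are equal. Let $\sigma$ be a general linear form in the Pl\"ucker coordinates. Multiplication by $\sigma$ maps the second space injectively, hence bijectively, to the first. The same then holds on each component of $W$. Choose a component $W_1$ with $H^0(W_1,K_W+D)\neq0$. For any other linear form $\sigma'$, multiplication by $\sigma'/\sigma$ preserves this finite-dimensional space. It has an eigenvector, so $\sigma'/\sigma$ is constant on $W_1$. Thus $W_1$ maps to a point of $Y$. This contradicts Lemma \ref{dense}, since $\dim W_1=|\lambda|-\delta>0$.
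\end{proof}

The second move stays in the lowest degree. It comes from the known principle that a limit of irreducible varieties is connected in codimension one; compare \cite{KS}.

\begin{lemma}\label{across}
Let $(a,b)$ be admissible with $b-a=l$. The set
$$M=\{\lambda\subset e\times b\mid c_\lambda\ne0,\ |\lambda|=\delta\}$$
is nonempty. Any two of its elements are joined by a sequence in $M$ in which each step moves one box.
\end{lemma}

\begin{proof}
Apply the construction of Section 2 to the full rectangle $e\times b$, so that $C$ is open in $Y$. On $\cW^\circ$, the plane $S_y$ is the kernel of $\C^n\to J_a/I_x$. So $(x,y,h)\mapsto(x,h)$ identifies $\cW^\circ$ with a nonempty open subset of $X\times\Hom(\C^n,J_a)$. For general $h$, the set $W^\circ$ is then a nonempty open subset of $X$. By Lemma \ref{dense}, $W$ is irreducible and maps birationally onto a subvariety $Z\subset Y$ of codimension $\delta$. As in the proof of Lemma \ref{forms}, the pushforward of $[\cO_W]$ to $Y$ is $\sum_{\lambda\subset e\times b}c_\lambda[\cO_{Y^\lambda}]$. Taking lowest terms gives
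$$[Z]=\sum_{\lambda\in M}c_\lambda[Y^\lambda]$$
in cohomology. In particular $M$ is nonempty. If $\dim Z=0$, then $M$ has one element, so assume $d=\dim Z\ge1$.

Consider the orbit of $Z$ in the Hilbert scheme of $Y$ under the Borel subgroup that stabilizes the varieties $Y^\lambda$. By Borel's fixed point theorem, the closure of this orbit contains a fixed point $Z_0$. So $Z_0$ is the special fiber of a flat family over a smooth curve whose other fibers are translates of $Z$. The total space is irreducible, so $Z_0$ has pure dimension $d$. Its components are Schubert varieties, and $[Z_0]=[Z]$. Hence the components are exactly the $Y^\lambda$ with $\lambda\in M$.

Cut the family by a general linear space of codimension $d-1$ in the Pl\"ucker embedding. By Bertini's theorem, the general fiber becomes an irreducible curve. The special fiber becomes a curve, while every component of the cut family has dimension at least two. So no component lies in the special fiber, and this fiber is connected by Zariski's connectedness theorem. The linear space meets every component of $Z_0$, and it misses those pairwise intersections that have dimension less than $d-1$. Therefore the components of $Z_0$ are linked through intersections of dimension $d-1$. Since $Y^\lambda\cap Y^\mu=Y^{\lambda\cup\mu}$, such an intersection occurs exactly when the union of the two diagrams has $\delta+1$ boxes.
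\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Choose $b$ so large that the support lies in $e\times b$. By Lemma \ref{down}, every element of the support is joined to one of size $\delta$ by removing rook strips. By Lemma \ref{across}, the elements of size $\delta$ are joined to each other by moving single boxes. All these steps stay in the support and change $\lambda_i$ by at most one. This proves part 1.

For part 2, apply Lemma \ref{across} to the given pair $(a,b)$. It shows that the interval $\{\lambda_1\mid c_\lambda\ne0\}$ contains a number that is at most $b$. If the interval omits $b+m$, it omits all larger numbers.
\end{proof}

\subsection{How late a new term can appear}

\begin{proposition}\label{sharp}
Let $l\ge0$.
\begin{enumerate}
\item For $\Sigma^r$, the upper bound $|\lambda|\le\tau(e+l)$ is attained.
\item For the Morin singularity $\cA_e=\C[x]/(x^{e+1})$ we have $\tau=\binom{e+1}{2}$, and
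$$\tau(l+1)\ \le\ \max_{c_\lambda\ne0}\lambda_1\ \le\ \max_{c_\lambda\ne0}|\lambda|\ \le\ \tau(l+e).$$
\end{enumerate}
\end{proposition}

\begin{proof}
For $\Sigma^r$, take $N=1$ and $\n=\C^r$ with zero product. Then $e=\tau=r$ and $H_a$ is a Grassmannian of dimension $r(a-r)$. So $\delta=r(r+l)=\tau(e+l)$.

For $\cA_e$, take $a=1$. Then $H_1$ is a point, and Lemma \ref{formula} gives
$$\KTp^{1\to l+1}=\prod_{k=1}^{e}\prod_{j=1}^{l+1}\big(1-\alpha_1^k/\beta_j\big).$$
This has degree $\tau(l+1)$ in $\alpha_1$. By (G1) and (G2), the degree of $G_\lambda(A^\vee-B^\vee)$ in $\alpha_1$ is at most $\lambda_1$. So (\ref{expansion}) has a term with $\lambda_1\ge\tau(l+1)$. The upper bound is Theorem \ref{main}.
\end{proof}

For $\cA_e$ the codimension is only $e(l+1)$. So for large $e$, new terms keep appearing long after the cohomological Thom polynomial is complete.

\section{Stable expansions in the relative dimension}

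We now fix $\cF$ and increase $b$ alone. Call $l$ admissible if some pair $(a,a+l)$ is admissible, and write $c^{\,l}_\lambda$ for the coefficients of Theorem \ref{main}. By Lemmas \ref{formula} and \ref{shift}, the codimension is $el+\gamma$, where $\gamma=ea-\dim H_a$ depends only on $\cF$.

For a weakly decreasing sequence $\kappa\in\Z^e$, let $|\kappa|$ be the sum of its entries. Let $\kappa+l$ be obtained by adding $l$ to every entry, and let $\kappa_+$ be the partition obtained by replacing the negative entries by zero. Under the straightening laws of \cite{B2,RS}, one has $G_\kappa=G_{\kappa_+}$.

\begin{theorem}\label{series}
There are unique integers $d_\kappa$, indexed by the weakly decreasing sequences $\kappa\in\Z^e$, with the following properties.
\begin{enumerate}
\item We have $d_\kappa=0$ if $|\kappa|<\gamma$, and $(-1)^{|\kappa|-\gamma}d_\kappa\ge0$ for all $\kappa$.
\item For every admissible $l$ and every partition $\lambda$ with at most $e$ rows,
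\begin{equation}\label{sweep}
c^{\,l}_\lambda=\sum_{(\kappa+l)_+=\lambda}d_\kappa,
\end{equation}
and this sum has finitely many nonzero terms.
\end{enumerate}
In other words, $\KTp^{a\to a+l}=\sum_\kappa d_\kappa\,G_{\kappa+l}(A^\vee-B^\vee)$ for all admissible pairs, where terms with the same $(\kappa+l)_+$ are collected first.
\end{theorem}

For $\cA_2$, this is the formal stable expansion of \cite{RS}, and (\ref{sweep}) is their sweeping rule. In Section 2 we compared consecutive polynomials by setting the new variable equal to $0$. Here we set it equal to $1$.

\begin{lemma}\label{lower}
For admissible $l$, we have $c^{\,l}_\lambda=\sum c^{\,l+1}_\mu$, where the sum is over the partitions $\mu$ with at most $e$ rows such that $(\mu-1)_+=\lambda$.
\end{lemma}

\begin{proof}
Choose an admissible pair with $b-a=l$ and $b\ge\lambda_1$. By (\ref{P}),
$$P^{a\to b+1}(1,z_1,\dots,z_b)=P^{a\to b}(z_1,\dots,z_b).$$
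If $\nu$ has at most $r$ rows, then \cite[Proposition 3.3]{RS} can be written as
$$G_\nu(z_1,\dots,z_r)=\frac{\det\big(z_j^{\nu_i+r-i}(1-z_j)^{i-1}\big)_{1\le i,j\le r}}{\prod_{i<j}(z_i-z_j)}.$$
At $z_1=1$, the first column of the matrix is $(1,0,\dots,0)$. Expanding along it and cancelling $\prod_{j>1}(1-z_j)$ gives
$$G_\nu(1,z_2,\dots,z_r)=G_{(\nu_2,\nu_3,\dots)}(z_2,\dots,z_r).$$
Removing the first row of $\mu'$ is the same as replacing $\mu$ by $(\mu-1)_+$. The lemma follows by comparing coefficients of $G_{\lambda'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
If $\lambda_e\ge1$, the sum in Lemma \ref{lower} has the single term $\mu=\lambda+1$. So $c^{\,l}_{\kappa+l}$ takes the same value for all admissible $l$ with $\kappa_e+l\ge1$. Let $d_\kappa$ be this value; (\ref{sweep}) forces this choice. Part 1 follows from Theorem \ref{main}, since $|\kappa+l|-(el+\gamma)=|\kappa|-\gamma$.

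For part 2, iterate Lemma \ref{lower}. For every $m\ge l$, we get
$$c^{\,l}_\lambda=\sum_{\substack{(\kappa+l)_+=\lambda\\ \kappa_e+m\ge0}}c^{\,m}_{\kappa+m}.$$
A nonzero term, here or in (\ref{sweep}), has $|\kappa|\ge\gamma$ and $\kappa_i\le\lambda_1-l$ for all $i$. These conditions define a finite set of sequences that does not depend on $m$. For large $m$, all of them satisfy $\kappa_e+m\ge1$, so $c^{\,m}_{\kappa+m}=d_\kappa$. This gives (\ref{sweep}).
\end{proof}

\begin{example}
In (\ref{A2}), the terms $G_{1,1}$, $-2G_{2,1}$ and $G_{3,1}$ for $l=0$ have two rows. They reappear for $l=1$ as $G_{2,2}$, $-2G_{3,2}$ and $G_{4,2}$. The coefficient of $G_3$ for $l=0$ is the sum $-5+4$ of the coefficients of $G_{4,1}$ and $G_4$ for $l=1$. The coefficients of $G_4$ and $G_5$ for $l=0$ are $4-4=0$ and $-1+1=0$. For any contact singularity, Theorem \ref{main} shows that the sum (\ref{sweep}) cancels completely once $|\lambda|>\tau(e+l)$.
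\end{example}

\begin{thebibliography}{99}

\bibitem{Br} M. Brion, Positivity in the Grothendieck group of complex flag varieties, \emph{J. Algebra} \textbf{258} (2002), 137--159; arXiv:math/0105254.

\bibitem{B1} A. S. Buch, A Littlewood--Richardson rule for the K-theory of Grassmannians, \emph{Acta Math.} \textbf{189} (2002), 37--78.

\bibitem{B2} A. S. Buch, Grothendieck classes of quiver varieties, \emph{Duke Math. J.} \textbf{115} (2002), 75--103.

\bibitem{Da} J. Damon, \emph{Thom polynomials for contact class singularities}, Ph.D. thesis, Harvard University, 1972.

\bibitem{FM} L. M. Feh\'er and \'A. K. Matszangosz, Thom series in negative relative codimension, arXiv:2609.00268.

\bibitem{FR1} L. M. Feh\'er and R. Rim\'anyi, On the structure of Thom polynomials of singularities, \emph{Bull. London Math. Soc.} \textbf{39} (2007), 541--549.

\bibitem{FR2} L. M. Feh\'er and R. Rim\'anyi, Thom series of contact singularities, \emph{Ann. of Math.} \textbf{176} (2012), 1381--1426.

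\bibitem{KS} M. Kalkbrener and B. Sturmfels, Initial complexes of prime ideals, \emph{Adv. Math.} \textbf{116} (1995), 365--376.

\bibitem{Ko} J. Koll\'ar, \emph{Lectures on Resolution of Singularities}, Princeton University Press, 2007.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{Le} C. Lenart, Combinatorial aspects of the K-theory of Grassmannians, \emph{Ann. Comb.} \textbf{4} (2000), 67--82.

\bibitem{Li} N. Li, A canonical expansion of the product of two Stanley symmetric functions, \emph{J. Algebraic Combin.} \textbf{39} (2014), 833--851.

\bibitem{Ma} J. N. Mather, Stability of $C^\infty$ mappings IV: Classification of stable germs by $\mathbf{R}$-algebras, \emph{Publ. Math. IH\'ES} \textbf{37} (1969), 223--248.

\bibitem{PW} P. Pragacz and A. Weber, Positivity of Schur function expansions of Thom polynomials, \emph{Fund. Math.} \textbf{195} (2007), 85--95.

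\bibitem{RS} R. Rim\'anyi and A. Szenes, Residues, Grothendieck polynomials and K-theoretic Thom polynomials, \emph{Int. Math. Res. Not.} (2023); arXiv:1811.02055.

\end{thebibliography}

\end{document}
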